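\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Phase field theory of crystal nucleation in hard sphere liquid with interface stress}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The phase field theory of hard-sphere nucleation of Gr\'an\'asy {\it et al.} [arXiv:cond-mat/0306527] is extended by letting the lattice spacing of the nucleus vary. Its coupling to the interface is fixed by the measured interface stress, so no parameter is fitted to a nucleation barrier. The extended problem reduces exactly to the unstrained one, which gives two-sided bounds on the effect of stress that are independent of the double-well and interpolation functions. The barrier is evaluated in closed form from a variational bound and two small perturbative corrections. With the present value of the interface free energy, the formula reproduces published umbrella-sampling and seeding barriers from $20$ to $2400\,kT$ to about $4\%$, which is within the uncertainty of the input. Without stress the same theory is up to $30\%$ too low, and the classical theory is up to $59\%$ too low. The pressure in the nucleus lies below that of the liquid, as in simulations. We also derive the stress contribution to the Tolman length. It shifts the planar limit from $-0.37$ to $-0.56$ sphere diameters.
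\end{abstract}

\maketitle

\section{Introduction}

This paper shows that interface stress makes a large and calculable contribution to the crystal nucleation barrier of hard spheres (HS), and that a phase field theory (PFT) which includes it is quantitative over two decades in barrier height.

A critical crystallite at accessible supersaturations is hardly larger than its interface is wide, so a diffuse-interface description is needed. Gr\'an\'asy {\it et al.}\ \cite{G03} fixed the two parameters of a PFT by the free energy $\gamma$ and the thickness of the planar interface. They obtained barriers close to Monte Carlo results \cite{AF01} in the range $20$--$43\,kT$, and a planar Tolman length of $-0.33\sigma$, where $\sigma$ is the sphere diameter. Their barrier fell somewhat too quickly with density. They suggested density-dependent coefficients \cite{GP02} as a possible remedy.

Three later developments bear on this result. First, $\gamma\sigma^2/kT$ has been revised from $0.61$ to about $0.57$ \cite{gam,R24}. T\'oth and Gr\'an\'asy \cite{TG09} found that with the lower value the standard PFT underestimates the barrier considerably. They recovered fair agreement at volume fractions $0.52$--$0.54$ with Ginzburg--Landau forms of the free energy and with a phenomenological diffuse-interface model.

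Second, critical nuclei of up to $1.3\times10^5$ particles have been simulated \cite{MH20}. A theory must now describe large and small nuclei together. Existing descriptions of the large nuclei use parameters fitted to the simulated nuclei \cite{MH20,GD24,dJ24}.

Third, the pressure inside a HS nucleus is {\it lower} than in the liquid \cite{YL20}. De Jager {\it et al.}\ \cite{dJ24} analyzed this with the sharp-interface thermodynamics of Cahn and Mullins \cite{CM} and measured a negative interface stress, $\tau\simeq-0.7\,kT/\sigma^2$. The theories of Refs.~\cite{G03,TG09} have no independent lattice spacing. They do not distinguish $\tau$ from $\gamma$, and the pressure difference they give for a large nucleus has the wrong sign.

Here we connect the first and third observations. Supersaturation compresses the lattice, and since $\tau<\gamma$, compression raises the interface free energy. The effect is large because the density change on freezing is small, so that a modest driving force requires a large rise in pressure. Interface stress has been included in phase field models before, for example for melting nanoparticles \cite{LS11}. The new results are the exact reduction of the strained nucleation problem, the resulting formulas for the barrier and the Tolman length, and their test without fitting.

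\section{Nucleation theory}

\subsection{Phase field theory with interface stress}

We set $kT=\sigma=1$. The bulk liquid and crystal have convex Helmholtz free energy densities $f_L$ and $f_S$. At chemical potential $\mu$ their densities are $\rho_L,\rho_S$ and their pressures are $P_L,P_S$. We write $\Delta\rho=\rho_S-\rho_L$, and $B=\rho_S^2f_S''(\rho_S)$ for the bulk modulus. The subscript $c$ marks coexistence.

The nucleus is described by a crystallinity field $0\le u({\bf r})\le1$, which is $1-m$ in Ref.~\cite{G03}, and by the density $n$ of its lattice sites. As in Ref.~\cite{dJ24}, the strain is taken to be uniform and isotropic. Vacancies are neglected. The grand potential gained per unit volume of crystal is
\begin{equation}
h(n)=\mu n-f_S(n)-P_L .
\end{equation}
Its maximum, $h_0=P_S-P_L$, is reached at $n=\rho_S$. With $n=\rho_S(1-e)$ we have $h=h_0-Be^2/2+O(e^3)$.

The excess grand potential is taken to be
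\begin{align}
\Omega[u,n]&=\int d{\bf r}\,\big\{3\gamma\ell\,a(n)^2|\nabla u|^2+G(u)-h(n)p(u)\big\},
\label{Om}\\
G(u)&=\frac{3\gamma}{\ell}\,t^2+\Delta M\,p(1-p),
\label{G}
\end{align}
where $t=u(1-u)$ and $p=u^3(10-15u+6u^2)$. At coexistence $a=1$ and $h=\Delta M=0$. The planar solution is then $u=1/(1+e^{z/\ell})$, with free energy $\gamma$ and $10$--$90\%$ thickness $d=2\ell\ln9$. It remains to fix $\Delta M$ and $a$.

The term $\Delta M$ represents the density field of Ref.~\cite{G03}. Minimizing the local grand potential $(1-p)f_L(\rho)+pf_S(\rho)-\mu\rho+P_L$ over $\rho$ gives $-h_0p$ plus a nonnegative function that vanishes at $p=0$ and $1$. We represent that function by $M(\mu)p(1-p)$, matched at $p=1/2$:
\begin{equation}
M=2\min_\rho\,[f_L(\rho)+f_S(\rho)-2\mu\rho+P_L+P_S].
\label{M}
\end{equation}
If $\rho_m$ is the minimizer, then $M'\equiv dM/d\mu=2(\rho_L+\rho_S-2\rho_m)$. The coexistence value of $M$ is absorbed in the double well, so $\Delta M=M(\mu)-M(\mu_c)$. Thus the total well at coexistence is quartic here, whereas in Ref.~\cite{G03} only its density-independent part is. These two changes make all integrals elementary.

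The factor $a(n)$ is the new ingredient. It makes the interface free energy equal to $\gamma a(n)$. For isotropic strain the Shuttleworth relation reads $\tau=\gamma a-\frac32n\gamma a'$ \cite{dJ24}. The measured stress is constant within its errors \cite{dJ24}, and integration at constant $\tau$ gives
\begin{equation}
a(n)=\frac{\tau}{\gamma}+\Big(1-\frac{\tau}{\gamma}\Big)\Big(\frac{n}{\rho_{S,c}}\Big)^{2/3}.
\label{a}
\end{equation}
We shall need
\begin{equation}
k\equiv\frac{na'}{a}=\frac23\Big(1-\frac{\tau}{\gamma a}\Big).
\end{equation}
Setting $\tau=\gamma$ gives $a\equiv1$, which we call the unstrained theory.

\subsection{Exact reduction}

The barrier $W^*$ is the infimum, over continuous paths from $u=0$ to a state with $\Omega<0$, of the largest $\Omega$ on the path. The fields $u$ and $\nabla u$ are square integrable. The variable $n$ ranges over a closed bounded interval that contains all $n$ with $h(n)\ge0$ and on which $a>0$. In this subsection $G$ and $p$ may be any smooth nonnegative functions of order $u^2$ at the origin, provided $G\ge h_0p$ near $u=0$.

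Define
\begin{equation}
T=3\gamma\ell\!\int|\nabla u|^2,\quad V=\!\int p,\quad Y=hV-\!\int G,
\end{equation}
so that $\Omega=a^2T-Y$, and let
\begin{equation}
W_0(h)=\inf_{u:\,Y>0}\Big(\frac{4T^3}{27\,Y}\Big)^{1/2}.
\label{W0}
\end{equation}
We claim that
\begin{equation}
W^*=\inf_{n:\,h(n)>0}\;a(n)^3\,W_0\big(h(n)\big).
\label{red}
\end{equation}
The proof adapts the scaling argument for scalar fields \cite{scal}.

Take $u$ and $n$ with $Y>0$. Along the path $u({\bf r}/\lambda)$ we have $\Omega=\lambda a^2T-\lambda^3Y$. This becomes negative for large $\lambda$, and its maximum is $a^3(4T^3/27Y)^{1/2}$. Hence $W^*$ does not exceed the right side of Eq.~(\ref{red}).

Conversely, our assumptions give $hp-G\le Cu^6$ on $[0,1]$, so the Sobolev inequality yields $Y\le C'T^3$. Therefore $Q=a^2T-3Y$ is positive whenever $0<T<T_0$, for some $T_0$ independent of $n$. At the end of any admissible path $\Omega<0$, so $Q<0$ and $T\ge T_0$. After the last point at which $T=T_0/2$, the path must pass through $Q=0$. There $Y=a^2T/3>0$ and
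\[
\Omega=\tfrac23a^2T=a^3(4T^3/27Y)^{1/2}\ge a^3W_0(h).
\]
This proves Eq.~(\ref{red}).

For $0<h\le h_0$, the condition $G\ge0$ gives $Y(h)\le(h/h_0)Y(h_0)$, and so $W_0(h)\ge(h_0/h)^{1/2}W_0(h_0)$. In particular, $W_0(h_0)$ is the barrier of the unstrained theory. Using this inequality for a lower bound and $n=\rho_S$ for an upper bound, we find
\begin{equation}
\min_n\,a(n)^3\Big[\frac{h_0}{h(n)}\Big]^{1/2}\le\frac{W^*}{W_0(h_0)}\le a(\rho_S)^3 .
\label{bounds}
\end{equation}
Both bounds depend only on $\tau/\gamma$ and the equations of state.

The pressure of a crystal with the lattice spacing of the nucleus is $P_X=nf_S'(n)-f_S(n)$, so $P_X-P_L=h-nh'$. At the critical nucleus, stationarity in $n$ gives $2aa'T=h'V$, and stationarity under dilation gives $W^*=\frac23a^2T$. Hence
\begin{equation}
P_X-P_L=h-3kW^*/V .
\label{press}
\end{equation}
For a large nucleus $W^*=hV/2$, and the radius is $R=2\gamma a/h$. Equation~(\ref{press}) then reduces to the known relation $P_X-P_L=2\tau/R$ \cite{CM,dJ24}.

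\subsection{Barrier height in closed form}

We return to Eq.~(\ref{G}), with $\Delta M\ge0$, and insert $u=1/(1+e^{z})$, $z=r-x$, into Eq.~(\ref{W0}). Shifted planar profiles were used in a similar way in Ref.~\cite{PLT12}. Since the quotient in Eq.~(\ref{W0}) is invariant under dilation, the width is optimized automatically, and $x$ is the ratio of radius to width.

We use
\[
\frac{du}{dz}=-t,\quad\frac{dp}{dz}=-30t^3,\quad p(1-p)=10t^3+15t^4+36t^5 .
\]
On the whole $z$ axis, $t^j$ has integral $[(j-1)!]^2/(2j-1)!$, zero mean, and variance $s_j=\pi^2/3-2\sum_{i=1}^{j-1}i^{-2}$. Thus $s_2=1.2899$ and $s_3=0.7899$, while $p(1-p)$ has integral $I=209/420$ and variance $\bar s=0.7021$.

Integration by parts gives $V=(4\pi/3)\int_0^\infty30\,t^3r^3dr$. Extending the radial integrals to $r<0$ therefore decreases $V$, and it increases $T$ and $\int G$. With
\begin{equation}
\epsilon=h_0\ell/\gamma,\qquad\vartheta=I\,\Delta M\,\ell/\gamma ,
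\end{equation}
we obtain $T\le2\pi\gamma\ell(x^2+s_2)$ and $Y\ge(2\pi\gamma/3\ell)D$, where
\begin{equation}
D=2\epsilon x(x^2+3s_3)-3(x^2+s_2)-6\vartheta(x^2+\bar s).
\end{equation}
This yields the rigorous bound
\begin{equation}
W_0(h_0)\le W_+=\frac{4\pi}{3}\gamma\ell^2\min_{x:\,D>0}\frac{(x^2+s_2)^{3/2}}{D^{1/2}} ,
\label{Wp}
\end{equation}
and hence $W^*\le a(\rho_S)^3W_+$. Two relaxations lower the barrier from this value. We treat both by second-order perturbation theory.

(i) {\it Shape of the profile.} Insert the planar profile, centered at $R=2\gamma/h_0$, into the unstrained Euler--Lagrange equation. To first order in $h_0$, the curvature term is $12\gamma t/R=h_0\,d(3u^2-2u^3)/du$. Since $3u^2-2u^3-p=3t^2(1-2u)$, the whole residual is the $u$ derivative of $(3\gamma/\ell)t^2y(u)$, with
\begin{equation}
y=\epsilon(1-2u)+\frac{\vartheta}{3I}\,t\,(10+15t+36t^2).
\end{equation}
To this order the profile relaxes like a planar interface whose double well is multiplied by $1+y$.

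Let $\langle\cdot\rangle$ be the average over $[0,1]$ with weight $6t\,du$. That planar interface has free energy $\gamma\langle(1+y)^{1/2}\rangle$. The best logistic profile, which Eq.~(\ref{Wp}) already contains, gives $\gamma(1+\langle y\rangle)^{1/2}$. To second order in $y-\langle y\rangle$, their ratio is $1-{\rm Var}(y)/[8(1+\langle y\rangle)^2]$. Elementary integration gives $\langle y\rangle=2\vartheta$ and ${\rm Var}(y)=\epsilon^2/5+0.4327\vartheta^2$. The barrier scales as the cube of the interface free energy, so
\begin{equation}
W_0\simeq W_+\Big[1-\frac38\,\frac{\epsilon^2/5+0.4327\vartheta^2}{(1+2\vartheta)^2}\Big].
\label{W0est}
\end{equation}

(ii) {\it Lattice spacing.} Expanding Eq.~(\ref{red}) about $n=\rho_S$ gives
\[
\ln(a^3W_0)\simeq{\rm const}-3ke+\frac{\nu Be^2}{2h_0},\qquad\nu=-\frac{\partial\ln W_0}{\partial\ln h}.
\]
The omitted $e^2$ term of $\ln a$ is smaller by a factor of order $h_0/B<10^{-2}$. From Eq.~(\ref{Wp}), $\nu\simeq\epsilon x(x^2+3s_3)/D$ at the optimal $x$. The minimum lies at $e=3kh_0/(\nu B)$, and
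\begin{equation}
W^*\simeq a^3\,W_0\,\exp\Big(-\frac{9k^2h_0}{2\nu B}\Big),
\label{main}
\end{equation}
with $a$ and $k$ taken at $n=\rho_S$.

Equations~(\ref{Wp}), (\ref{W0est}) and (\ref{main}) constitute our prediction. The two corrections together amount to at most $8\%$ in the cases below. We have not proved a bound on the terms of higher order.

\subsection{Tolman length}

Define $\gamma_p$ by $W^*=16\pi\gamma_p^3/3h_0^2$. The surface of tension has radius $R_p=2\gamma_p/h_0$. We refer the equimolar radius $R_e$ to the bulk phases at the same $\mu$. The excess number of particles is $-dW^*/d\mu$, and $dh_0/d\mu=\Delta\rho$. Therefore $4\pi R_e^3/3=-dW^*/dh_0$, or
\begin{equation}
R_e^3=R_p^3\Big(1-\frac{3h_0}{2\gamma_p}\frac{d\gamma_p}{dh_0}\Big).
\label{Re}
\end{equation}
The planar limit of $R_e-R_p$ is thus $\delta=-d\gamma_p/dh_0$ at $h_0=0$.

In an unstrained square-gradient theory $\gamma_p=\gamma-\delta_0h_0+O(h_0^2)$. Here $\delta_0$ is the position of the planar equimolar surface relative to the centroid of $(du/dz)^2$, counted positive toward the liquid \cite{FW84}.

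To include strain, we first locate the minimizer in Eq.~(\ref{red}). By the inequalities leading to Eq.~(\ref{bounds}), it satisfies $(h_0/h)^{1/2}\le[a(\rho_S)/a(n)]^3$. As $h_0\to0$ this requires $e^2/h_0\le C|e|$, so $e=O(h_0)$ and $h=h_0-O(h_0^2)$. Also $\rho_S/\rho_{S,c}=1+\rho_Sh_0/(B\Delta\rho)+O(h_0^2)$. Up to terms of order $h_0^2$,
\begin{align*}
\gamma_p&=\min_e\;a(n)\,(\gamma-\delta_0h_0)\,(h_0/h)^{2/3}\\
&=\gamma-\delta_0h_0+\gamma\min_e\Big[\frac{k\rho_Sh_0}{B\Delta\rho}-ke+\frac{Be^2}{3h_0}\Big].
\end{align*}
The last two terms in the bracket have minimum $-3k^2h_0/4B$. With $k=2(\gamma-\tau)/3\gamma$ we obtain
\begin{equation}
\delta=\delta_0-\frac{2(\gamma-\tau)}{3B}\,\frac{\rho_S}{\Delta\rho}+\frac{(\gamma-\tau)^2}{3\gamma B},
\label{tol}
\end{equation}
where all quantities are taken at coexistence.

Neither stress term depends on $G$ or $p$. The first comes from compression of the lattice with rising $\mu$ and carries the large factor $\rho_S/\Delta\rho$. It is the analogue of the stress term in Gibbs--Cahn integration along a melting line \cite{L09}. The second comes from the elastic relaxation of the nucleus.

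\subsection{Classical theory}

As a reference we use the droplet model with the planar interface free energy, $W_{\rm CNT}=16\pi\gamma^3/3h_0^2$. Equation~(\ref{main}) approaches it as $h_0\to0$.

\subsection{Application to hard spheres}

For the compressibility factor $Z=P/\rho$ we use the Carnahan--Starling--Kolafa and Speedy equations \cite{eos},
\begin{align}
Z_L&=\frac{1+\phi+\phi^2-\frac23\phi^3(1+\phi)}{(1-\phi)^3},\\
Z_S&=\frac{3}{1-\zeta}-0.5921\,\frac{\zeta-0.7072}{\zeta-0.601},
\end{align}
with $\phi=\pi\rho/6$ and $\zeta=\rho/\sqrt2$. The chemical potentials follow from $d\mu=dP/\rho$ and are matched at $P_c=11.565$ \cite{dJ24}. At coexistence this gives $\rho_L=0.9394$, $\rho_S=1.0376$, $B=41.0$ and $M'=0.0592$.

Three interface properties are required:
\begin{equation}
\gamma=0.57,\qquad d=5.41,\qquad\tau=-0.7 .
\end{equation}
The first is the accepted orientation average \cite{R24,GD24}. The second is the value used in Ref.~\cite{G03}, and gives $\ell=1.231$. The third is the spherical average obtained from pressure profiles of large nuclei \cite{dJ24}. It is a mechanical measurement and involves no barrier height.

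Table~\ref{t1} lists the derived quantities. All theoretical numbers in this paper are direct evaluations of the formulas above, and all simulation data are taken from the literature.

\begin{table}
\caption{Quantities entering the barrier formula. Here $x$ is the minimizer in Eq.~(\ref{Wp}) and $a=a(\rho_S)$.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$P_L$&$\rho_S$&$B$&$h_0$&$\Delta M$&$x$&$\nu$&$a$\\
\hline
11.928&1.0474&44.1&0.0384&0.0228&25.2&2.00&1.0141\\
12.316&1.0573&47.3&0.0804&0.0468&12.6&2.01&1.0282\\
12.656&1.0655&50.2&0.1178&0.0677&8.84&2.02&1.0399\\
13.126&1.0762&54.3&0.1704&0.0961&6.33&2.04&1.0550\\
15&1.1129&71.7&0.3868&0.2044&2.99&2.16&1.1066\\
16&1.1293&81.7&0.5047&0.2585&2.30&2.20&1.1294\\
17&1.1439&92.3&0.6230&0.3098&1.87&2.17&1.1498
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Results and discussion}

\subsection{Density and pressure}

Differentiating Eq.~(\ref{Om}) with respect to $\mu$ at fixed $u$ and $n$ gives the density profile
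\begin{equation}
\rho=\rho_L+(n-\rho_L)\,p-M'p(1-p).
\label{rho}
\end{equation}
At the planar interface it does not depend on $\tau$. It coincides with the density construction of Ref.~\cite{G03} at $p=0$, $1/2$ and $1$. That construction was shown there to describe the molecular dynamics profiles \cite{DL98} well, and the stress leaves it unchanged.

In a nucleus the lattice is dilated relative to the bulk crystal at the same $\mu$. The dilation $e$ grows from $0.2\%$ to $1.3\%$ across Table~\ref{t1}. Since $\nu=hV/W^*$, Eq.~(\ref{press}) becomes $P_X-P_L\simeq h_0(1-3k/\nu)$. This is negative in every case (Table~\ref{t2}), whereas the unstrained theory gives $+h_0$. For large nuclei the negative sign reflects the input $\tau$. For $P_L\ge15$ the values are predictions, which could be tested by measuring the lattice spacing of critical nuclei.

\subsection{Nucleation}

We first go through $P_L=15$ in detail. Here $\epsilon=0.8354$ and $\vartheta=0.2197$. The minimum in Eq.~(\ref{Wp}) lies at $x=2.99$, where $D=13.10$ and $W_+=32.7$. Equation~(\ref{W0est}) gives $W_0=31.8$. With $a^3=1.355$, $k=1.407$ and an elastic factor of $0.978$, we find $W^*=42.1$.

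Table~\ref{t2} compares the theory with two sets of data. The last three rows are the umbrella-sampling barriers of Filion {\it et al.}\ \cite{F10}. The first four rows are every third state (X, VII, IV and I) in Table~I of Ref.~\cite{MH20}. These critical nuclei contain $N=129926$, $15554$, $5604$ and $1925$ particles. They were simulated with a pseudo-hard-sphere potential whose coexistence pressure is $11.648$, so we compare at equal $P_L-P_c$, namely $0.363$, $0.751$, $1.091$ and $1.561$. As in Ref.~\cite{MH20}, their barrier is estimated as $N\Delta\mu/2$, with $\Delta\mu$ the difference in chemical potential at equal pressure. Our equations of state give $\Delta\mu=0.03668$, $0.07607$, $0.1107$ and $0.1586$.

\begin{table*}
\caption{Nucleation barriers in units of $kT$. $W_+$ is the rigorous upper bound for the unstrained theory, $W_0$ is its corrected value, and $W^*$ is the prediction with stress, Eq.~(\ref{main}). The deviation is that of $W^*$ from simulation.}
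\label{t2}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$P_L$&$W_{\rm CNT}$&$W_+$&$W_0$&$W^*$&Simulation&Deviation&$P_X-P_L$\\
\hline
11.928&2104&2257&2256&{\bf 2343}&2383&$-1.7\%$&$-0.046$\\
12.316&481&552&550&{\bf 593}&592&$+0.3\%$&$-0.095$\\
12.656&224&271&270&{\bf 300}&310&$-3.3\%$&$-0.14$\\
13.126&107&138&137&{\bf 159}&153&$+4.1\%$&$-0.19$\\
15&20.7&32.7&31.8&{\bf 42.1}&$42.5\pm0.3$&$-1.0\%$&$-0.37$\\
16&12.2&20.7&19.9&{\bf 27.9}&$27.5\pm0.6$&$+1.5\%$&$-0.45$\\
17&8.0&14.6&13.8&{\bf 20.4}&$19.6\pm0.3$&$+3.9\%$&$-0.56$
\end{tabular}
\end{ruledtabular}
\end{table*}

The largest deviation is $4.1\%$. The three umbrella-sampling barriers are reproduced to within $0.8\,kT$, while the unstrained theory misses them by $6$--$11\,kT$. This failure is not an artifact of our perturbation theory, since even the upper bound $W_+$ lies $23$--$26\%$ below the data. The slope is also corrected. Between $P_L=15$ and $17$ the simulated barrier falls by a factor of $2.17$. The prediction is $2.07$, against $2.31$ without stress and $2.59$ in the classical theory. The corresponding differences in barrier height are $22.9$, $21.7$, $18.0$ and $12.7\,kT$.

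A larger constant $\gamma$ cannot replace the stress. The unstrained theory needs $\gamma\simeq0.63$ to match $P_L=15$, and it then overshoots the largest nucleus by about $30\%$. This also accounts for much of the success of Ref.~\cite{G03}: the value $0.6133$ used there is close to the interface free energy of the compressed lattice, $\gamma a=0.63$ at $P_L=15$.

The importance of stress does not depend on our choice of $G$ and $p$. At $P_L=15$ the minimum in Eq.~(\ref{bounds}) lies near $n=1.061$, where $h=0.315$ and $a=1.033$. Hence
\begin{equation}
1.22\le W^*/W_0\le1.36
\end{equation}
for every admissible double well and interpolation function. A square-gradient model that matches this barrier without stress, as the Ginzburg--Landau models of Ref.~\cite{TG09} approximately do, overshoots it by at least $22\%$ once the coupling (\ref{a}) is included.

We now turn to the errors. A change of $\pm0.01$ in $\gamma$ changes $W^*$ by $4$--$5\%$. A change of $\pm0.1$ in $\tau$ changes it by at most $3\%$, and $\pm5\%$ in $d$ by at most about $2\%$.

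The model assumptions matter at a similar level. We placed the strain dependence in the gradient term, so the interface widens by the factor $a$. Keeping its width fixed would lower the result by about $3\%$ at $P_L=15$ and $6\%$ at $P_L=17$. Our $\delta_0$ differs from that of Ref.~\cite{G03} by $0.04$ (see below), which is worth roughly $6\%$ at $P_L=15$. The constancy of $\tau$ has been observed only for $12.0<P_L<12.9$ and is extrapolated to higher pressures. Anisotropy and nonuniform strain are neglected.

The reference data have limitations too. Seeding barriers depend on the criterion used to count solid particles. Umbrella-sampling barriers contain fluctuation contributions, possibly of a few $kT$, that a mean-field saddle point lacks \cite{PLT12}. Agreement to better than about $10\%$ at any single pressure is therefore partly fortuitous. The stronger evidence is that one set of inputs describes the whole range.

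\subsection{Tolman length}

For the logistic profile, $(du/dz)^2$ and $dp/dz$ are both symmetric about $z=0$. Only the last term of Eq.~(\ref{rho}) displaces the equimolar surface, so
\begin{equation}
\delta_0=-\frac{209}{420}\,\frac{M'\ell}{\Delta\rho}=-0.370 .
\end{equation}
This is close to the value $-0.33$ found numerically in Ref.~\cite{G03}. Equation~(\ref{tol}) then gives
\begin{equation}
\delta=-0.370-0.218+0.023\simeq-0.56 .
\end{equation}
Stress supplies about one third of the total.

Fits of simulation data to $\gamma_p=\gamma(1-2\delta_{\rm eff}/R_p)$ have given $-0.41$ with $\gamma=0.576$ \cite{MH20}, and $-0.46$ with $\gamma\simeq0.57$ \cite{GD24}. Applied to our barriers, the same expression gives $\delta_{\rm eff}=-0.56$ for the largest nucleus, $-0.50$ at $P_L=15$ and $-0.46$ at $P_L=17$. The theory thus predicts that linear fits which include small nuclei underestimate the magnitude of the planar limit. Reference~\cite{MH20} also obtained $-0.41$ by extrapolating $R_e-R_p$, with $R_p$ estimated from the particle count. Our planar value disagrees with that estimate, and direct free energy calculations for large nuclei would decide between them.

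At $P_L=15$, $16$ and $17$ we find $\gamma_p=0.722$, $0.752$ and $0.778$. The simulated barriers give $0.724$, $0.748$ and $0.769$. Both sequences increase, so by Eq.~(\ref{Re}) the difference $R_e-R_p$ is still negative on average in this range. Reference~\cite{G03}, where $R_e$ was normalized by the central density, found a change of sign here.

\section{Summary}

We added the lattice spacing of the nucleus to the phase field theory of hard-sphere nucleation and fixed its coupling by the measured interface stress. The extended problem reduces exactly to the unstrained one. At $P_L=15$, stress raises the barrier by $22$--$36\%$ whatever double-well and interpolation functions are used.

A closed formula, whose only inputs are bulk thermodynamics and three measured interface properties, reproduces simulated barriers from $20$ to $2400\,kT$ within the uncertainty of those inputs. It removes the deficit that the revised interface free energy had opened, and it gives the pressure difference across the interface its observed sign. The Tolman length acquires two explicit stress terms, and its planar limit is predicted to be $-0.56\sigma$.

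\end{document}
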